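\documentclass[12pt]{article}
\usepackage{indentfirst}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem*{Theorem*}{Theorem}

\newcommand{\hh}{\mathbb H}
\newcommand{\rr}{\mathbb R}
\newcommand{\nn}{\mathbf n}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\claim}[2]{\medskip\noindent{\bf Claim #1.} {\em #2}\par\smallskip}

\begin{document}

\title{Constant mean curvature hypersurfaces in $\hh^n\times\rr$ with small planar boundary of arbitrary shape}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\small\noindent{\bf Abstract:}
Let $M$ be a compact embedded hypersurface of $\hh^n\times\rr$ with constant mean curvature $H>\frac{n-1}{n}$, lying above a horizontal slice which contains its boundary $\Gamma$. Let $\delta$ be the circumradius of $\Gamma$. We prove that $M$ is a topological disk if $\Gamma$ is convex and $H\delta\le\varepsilon(n)$, with no condition on the curvature of $\Gamma$. Convexity can be dropped: the same holds for any smoothly embedded sphere $\Gamma$ whose rolling radius is at least $H\delta^2/\varepsilon(n)$. Both results are also valid in $\rr^{n+1}$. They strengthen theorems of Ros--Rosenberg and Nelli--Pipoli.
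}

\section{Introduction}

A basic question about a compact hypersurface of constant mean curvature is how much of its shape is determined by its boundary. In $\rr^3$, recent preprints by J. M. Espinar \cite{E} and by D. Maximo and I. Nunes \cite{MN} show that an immersed disk of nonzero constant mean curvature bounded by a circle is a spherical cap. We are concerned with a complementary problem: to decide when an embedded hypersurface with planar boundary has to be a disk.

A. Ros and H. Rosenberg \cite[Theorem 2]{RR} considered embedded surfaces in a halfspace of $\rr^3$, bounded by a strictly convex curve $\Gamma$ of the boundary plane. They proved that such a surface is a disk if its mean curvature is below a threshold which depends on the extreme values of the curvature of $\Gamma$. There are versions of this theorem in $\hh^3$, by B. Semmler \cite{S}, for higher order mean curvatures, by B. Nelli and B. Semmler \cite{NS}, and for special Weingarten surfaces, by B. Nelli, G. Pipoli and M. P. Tassi \cite{NPT}.

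In $\hh^n\times\rr$, B. Nelli and G. Pipoli \cite[Theorem 4.1]{NP} reached the same conclusion when $H>\frac{n-1}n$ and $\Gamma$ is horoconvex, with interior and exterior radii satisfying $2r_{int}>r_{ext}$ and $r_{ext}\le\delta(n,H)$. Later B. Nelli, G. Pipoli and G. Russo \cite[Theorem 5.1]{NPR} treated all the higher order mean curvatures. Their theorem is stated for sufficiently small horoconvex boundaries, without the pinching.

All these theorems concern strictly convex boundaries. We show that, for the mean curvature, convexity is not needed, and that for a merely convex boundary only the product of $H$ and the size of $\Gamma$ matters. Let $\delta_\Gamma$ be the radius of the smallest closed disk containing $\Gamma$. Let $r_\Gamma$ be the \emph{rolling radius} of $\Gamma$: the largest $r$ such that, at each point of $\Gamma$, both open tangent disks of radius $r$ are disjoint from $\Gamma$. Our result is the following (see Theorem \ref{main}).

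\begin{Theorem*}
For every $n\ge2$ there is $\varepsilon=\varepsilon(n)>0$ with the following property. Let $M\subset\hh^n\times[0,\infty)$ be a compact connected embedded hypersurface with constant mean curvature $H>\frac{n-1}{n}$. Assume that $M$ meets $P=\hh^n\times\{0\}$ exactly along its boundary $\Gamma$, and that $\Gamma$ is connected. Let $\Omega\subset P$ be the domain bounded by $\Gamma$.
\begin{enumerate}
\item If $\Omega$ is convex and $H\delta_\Gamma\le\varepsilon$, then $M$ is a topological disk. If, in addition, $\Omega$ contains no disk of radius $\varepsilon\delta_\Gamma$, then $M$ is a graph over $\Omega$.
\item If $H\delta_\Gamma^2\le\varepsilon r_\Gamma$, then $M$ is either a graph over $\Omega$ or homeomorphic to $(P\cup\{\infty\})\setminus\Omega$. In particular, $M$ is a topological disk whenever $\Gamma$ is a topological sphere.
\end{enumerate}
The same statements hold in $\rr^n\times\rr$ for every $H>0$.
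\end{Theorem*}

Part 1 extends the mean curvature case of \cite{NPR} from horoconvex to convex boundaries, with a threshold $\varepsilon(n)/H$ that does not degenerate as $H\to\frac{n-1}{n}$. It also shows that a small thin convex boundary spans only graphs in the halfspace. Part 2 contains the whole statement of \cite[Theorem 4.1]{NP}, see Remark \ref{recover}. In $\rr^3$ it says that the topological conclusion of Ros and Rosenberg holds for \emph{every} smooth planar Jordan curve. The constant $\varepsilon(n)$ comes from a compactness argument and is not explicit. We do not treat higher order mean curvatures.

We keep two ideas from \cite{RR,S,NP}. One is to reflect $M$ in horizontal slices until the image meets $\Gamma$, and so find a disk of $\Omega$ over which $M$ is a graph. The other is to move this disk inside $\Omega$ by means of a barrier shaped like a catenoid. There are two obstacles. First, the disk is found in \cite{NP} by reflections in vertical hyperplanes which cut $\Omega$, and this uses convexity. Second, a general convex domain has almost sharp corners, which the barrier cannot enter. We overcome them as follows.
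\begin{itemize}
\item After rescaling, the top of $M$ converges to a paraboloid. Comparing its mirror image with a small cap resting on $\Omega$ produces the initial disk for any $\Gamma$.
\item The gap between that mirror image and the bottom of $M$ satisfies a minimum principle. This rules out thin convex domains.
\item Near the corners we do not try to prove that $M$ is a graph. We show instead that the bottom of $M$ is starshaped for the anisotropic dilations $(x,t)\mapsto(\lambda x,\lambda^{2+\gamma}t)$. Here we adapt L. Caffarelli's device of enlarging a set by balls of variable radius \cite{C}.
\end{itemize}

Section \ref{reflection} collects the consequences of Alexandrov reflection that we need, Section \ref{barriers} describes the barriers, and Section \ref{proof} contains the proof of the theorem. A list of notations is given in the Appendix.

\section{Alexandrov reflection in $\hh^n\times\rr$}\label{reflection}

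In order to rescale freely, we work in $\hh^n_\kappa\times\rr$, where $\hh^n_\kappa$ is the simply connected space form of curvature $-\kappa^2$, $\kappa\geq 0$. Points are written $(x,t)$, we identify $\hh^n_\kappa$ with $P=\{t=0\}$, and $D(y,r)\subset P$ is the open geodesic disk with center $y$ and radius $r$.

\begin{Definition}{\em
A smooth compact connected embedded hypersurface with boundary $M\subset\hh^n_\kappa\times[0,\infty)$ is \emph{admissible} if it has constant mean curvature $H>0$ with $\kappa\le2H$, and $M\cap P=\partial M=\Gamma$ is nonempty and connected.}
\end{Definition}

This notion is invariant under rescaling of the metric. It covers the case $\kappa=1$, $H>\frac{n-1}n$ and the case $\kappa=0$, $H>0$. From now on $M$ is admissible, $\Omega\subset P$ is the bounded open set with boundary $\Gamma$, and $W$ is the bounded open set with boundary $M\cup\Omega$. Thus $W\cup\Omega$ is relatively open in $\{t\ge0\}$, with relative boundary $M$. We call $N$ the outer unit normal of $M$ and we put $h=\max_Mt$. Looking at a highest point, we see that the mean curvature vector points into $W$.

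We use the reflection method \cite[Part II, Chapter VII]{H} in the usual way. Suppose that a first contact, possibly a tangential one on the moving hyperplane, occurs at an interior point of $M$. By the maximum principle, the mirror image of a whole component of the reflected part then lies in $M$. If this component is bounded only by the moving hyperplane, then $M$ contains a closed hypersurface. This is impossible, because $M$ is connected and has boundary.

\begin{Lemma}\label{vertical}
Let $\pi\subset P$ be a totally geodesic hyperplane disjoint from $\overline\Omega$, and let $\pi^+$ be the open side of $\pi$ not containing $\Omega$. Then the reflection in $\pi\times\rr$ maps $\overline W\cap(\pi^+\times\rr)$ into $W$, and along $M\cap(\pi\times\rr)$ the normal $N$ points strictly into $\pi^+\times\rr$.

Consequently, if $\Omega\subset D(o,a)$ and $\rho=\dist(o,\cdot)$, then:
\begin{enumerate}
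\item $\langle N,\nabla\rho\rangle>0$ at all points of $M$ where $\rho>a$;
\item if $(x,t)\in\overline W$ and $\rho(y)<\rho(x)-2a$, then $(y,t)\in W$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Move a vertical hyperplane from infinity to $\pi\times\rr$, keeping it orthogonal to a fixed geodesic perpendicular to $\pi$. The reflected points have positive height, so they never meet $\overline\Omega$, and no contact can occur. For item 1, take $\pi$ tangent to a level set of $\rho$. For item 2, let $\pi$ be the bisector of $x$ and $y$. Every $\xi\in\overline\Omega$ satisfies $\dist(\xi,y)\le a+\rho(y)<\rho(x)-a\le\dist(\xi,x)$, so $\pi$ misses $\overline\Omega$ and $x\in\pi^+$.
\end{proof}

Item 2 is a form of the Lima\c con estimate of \cite[Section 2]{NP}.

Now reflect in the slices $\{t=s\}$, with $s$ decreasing from $h$. For $s>h/2$ the mirror images have positive height, so there is no contact. Hence $M\cap\{t>h/2\}$ is the graph of a smooth function $u$ on an open set $G\subset P$, and $(x,t)\in W$ whenever $x\in G$ and $h-u(x)<t<u(x)$. To describe the bottom of $M$ we set, for $x\in G$,
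\[
f(x)=\sup\{t\le h/2\ :\ (x,t)\in M\}\in[0,h/2)\cup\{-\infty\},\qquad Z=\{f=-\infty\}.
\]
The function $f$ is upper semicontinuous. It is positive outside $\overline\Omega$ and it can vanish only on $\Gamma$. The set $Z$ is an open subset of $\Omega$, over which $M$ reduces to the graph of $u$. Moreover
\begin{equation}\label{fbasic}
f\le h-u,\qquad\text{and}\qquad(x,t)\in W\ \text{ if }\ \max\{f(x),0\}<t<u(x).
\end{equation}

\begin{Lemma}\label{horizontal}
\begin{enumerate}
\item If $M\setminus\Gamma\subset\Omega\times\rr$, then $M$ is a graph over $\Omega$.
\item Let $B$ be an open disk with $\overline\Omega\subset B$ and $\overline B\subset G$, and let $c\ge0$. If $f\le h-u-c$ on $\partial B$, then $f\le h-u-c$ on $G\setminus B$.
\end{enumerate}
\end{Lemma}

\begin{proof}
1. Reflect $M\cap\{t>s\}$ into $W\cup(\Omega\times(-\infty,0])$. The mirror image never meets $\Gamma\times\rr$, so the process continues for all $s>0$.

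2. We continue the reflection for $\frac{h-c}2<s\le\frac h2$, but we reflect only the part of $M\cap\{t\ge s\}$ lying over $P\setminus B$. For $x\in\partial B$ we have $0<f(x)<2s-u(x)<s<u(x)$. So the only point over $x$ to be reflected is $(x,u(x))$, and its image is in $W$. Over $P\setminus B$ the set $\overline W$ has positive height, so a first contact would be at an interior point of $M$, over $P\setminus\overline B$. Then a component of $M\cap\{t>s,\ x\notin\overline B\}$ would have its mirror image in $M$. By what we have just seen, the closure of this component cannot reach $\partial B\times\rr$. Thus $M$ would contain a closed hypersurface. Therefore there is no contact, and $(x,2s-u(x))\in W$ for all $x\in G\setminus B$ and $\frac{h-c}2<s<u(x)$. This is the assertion.
\end{proof}

\section{Comparison hypersurfaces}\label{barriers}

For a function $\psi$ on a domain of $P$ let
\[
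Q\psi=\operatorname{div}\frac{\nabla\psi}{\sqrt{1+|\nabla\psi|^2}}.
\]
Where $M$ is locally the graph of a function $v$, we have $Qv=-nH$ if $W$ lies below the graph and $Qv=nH$ if $W$ lies above it. Our barriers are rotational graphs. If $\psi$ depends only on the distance $\rho$ from a point, and $S=\psi'/\sqrt{1+\psi'^2}$, then
\begin{equation}\label{radial}
Q\psi=S'+(n-1)\,\kappa\rho\coth(\kappa\rho)\,\frac S\rho .
\end{equation}
The factor $\kappa\rho\coth(\kappa\rho)$ is read as $1$ when $\kappa=0$. It is always at least $1$, and it is at most $2$ when $\kappa\rho\le1$.

\subsection{Caps}

\begin{Lemma}\label{caps}
Let $0\le s\le h$.
\begin{enumerate}
\item Suppose that $M\cap\{t\ge s\}$ lies over $D(o,\frac1{2H})$ and that $M\cap\{t=s\}$ lies over $\overline D(o,K)$, with $K<\frac1{2H}$. Then $h-s\le2HK^2$.
\item Suppose that $\kappa r\le1$ and $D(y,r)\times\{s\}\subset W\cup\Omega$. Then every $(x,t)\in M$ with $x\in D(y,r)$ and $t\ge s$ satisfies $t\ge s+\frac H4\left(r^2-\dist(x,y)^2\right)$.
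\end{enumerate}
\end{Lemma}

\begin{proof}
1. Let $\rho=\dist(o,\cdot)$ and $\psi=\sqrt{(2H)^{-2}-\rho^2}$. Then $S=-2H\rho$ and $Q\psi\le-2nH$. So $t-\psi$ has no local maximum on $M\cap\{t>s\}$, and $h-s\le\psi(0)-\psi(K)\le2HK^2$.

2. Let $\rho=\dist(y,\cdot)$ and $\psi=-\frac H4\rho^2$. By \eqref{radial}, $Q\psi\ge-\frac H2(2n-1)>-nH$ on $D(y,r)$. If the assertion fails, the minimum of $t-\psi$ on $M\cap(\overline D(y,r)\times[s,\infty))$ is attained at a point with $\rho<r$ and $t>s$. The open vertical segment from height $s$ to this point misses $M$, so it lies in $W$. Near this point, therefore, $M$ is a graph with $W$ below it, touched from below by a vertical translate of the graph of $\psi$. This gives $Q\psi\le-nH$, a contradiction.
\end{proof}

\subsection{Rolling annuli}

The next barrier plays the role of the annuli $\mathcal A_d$ of \cite{NP}. We will use it on both sides of $\Gamma$. Put $c_0=2^{-2n-1}$.

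\begin{Lemma}\label{rolling}
Let $r,T>0$ with $nHr<c_0$, and let $M'=M\cap\{t\le T\}$. Let $\mathcal Y\subset P$ be a connected set such that, for each $y\in\mathcal Y$, we have $\dist(y,\Gamma)>r$, and all points of $M'$ over $\overline D(y,2r)$ have height less than $\min\{T,c_0r\}$.

If $M'$ has no point over $\overline D(y,r)$ for one $y\in\mathcal Y$, then this is true for every $y\in\mathcal Y$, and
\begin{equation}\label{slope}
t\le\dist(x,y)-r\qquad\text{for all }(x,t)\in M'\text{ with }x\in\overline D(y,2r).
\end{equation}
\end{Lemma}

\begin{proof}
Define $\psi$ on $[r,2r]$ by $\psi(r)=0$ and $S=\frac12(r/\rho)^{2n}$. Then $c_0\le\psi'<1$. Since $2\kappa r\le4Hr<1$, formula \eqref{radial} gives $Q\psi\le-2S/\rho\le-c_0/r<-nH$.

Call $y\in\mathcal Y$ good if $M'$ has no point over $\overline D(y,r)$. This is an open condition. Let $y$ be good, and consider $t-\psi(\dist(x,y))$ on the part of $M'$ over $\overline D(y,2r)$. A positive maximum would be attained at a point with $r<\dist(x,y)<2r$ and $0<t<T$, and there we would have $Q\psi\ge-nH$. So there is no positive maximum, and \eqref{slope} holds for $y$.

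Let $y\in\mathcal Y$ be a limit of good points. Passing to the limit in \eqref{slope}, a point of $M'$ over $\overline D(y,r)$ would have height $0$. It would then belong to $\Gamma$, whereas $\dist(y,\Gamma)>r$. So $y$ is good, and the lemma follows by connectedness.
\end{proof}

\begin{Remark}\label{centers}{\em
Let $r<r_\Gamma$, let $U$ be one of the two components of $P\setminus\Gamma$, and put $\mathcal Y=\{y\in U:\dist(y,\Gamma)>r\}$. Fix $r'\in(r,r_\Gamma)$. Along a geodesic normal to $\Gamma$, each point of $\mathcal Y$ can be joined within $\mathcal Y$ to the parallel hypersurface at distance $r'$, which is connected. So $\mathcal Y$ is connected. Moving along the same geodesics, we see that the disks $\overline D(y,r)$, $y\in\mathcal Y$, cover $U$. If $\Omega$ is convex and $U=P\setminus\overline\Omega$, both facts hold for every $r>0$.}
\end{Remark}

\section{Main Theorem}\label{proof}

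Recall that $\delta_\Gamma$ is the circumradius and $r_\Gamma$ the rolling radius of $\Gamma$, so that $0<r_\Gamma\le\delta_\Gamma$. We regard $P\cup\{\infty\}$ as the sphere $\mathbb S^n$.

\begin{Theorem}\label{main}
For every $n\ge2$ there is $\varepsilon=\varepsilon(n)>0$ such that the following holds for every $\kappa\ge0$ and every admissible $M\subset\hh^n_\kappa\times\rr$.
\begin{enumerate}
\item If $\Omega$ is convex and $H\delta_\Gamma\le\varepsilon$, then $M$ is homeomorphic to a closed disk. Moreover, either $M$ is a graph over $\Omega$, or $\Omega$ contains a disk of radius $\varepsilon\delta_\Gamma$.
\item If $H\delta_\Gamma^2\le\varepsilon r_\Gamma$, then either $M$ is a graph over $\Omega$, or $M\cap(\Omega\times\rr)$ is a graph over $\Omega$ and $M$ is homeomorphic to $\mathbb S^n\setminus\Omega$.
\end{enumerate}
\end{Theorem}

\begin{Remark}\label{recover}{\em
By the generalized Schoenflies theorem \cite{B}, a bicollared topological $(n-1)$-sphere in $\mathbb S^n$ bounds a closed topological disk on each side. So in part 2, $M$ is a disk whenever $\Gamma$ is homeomorphic to a sphere.

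Under the hypotheses of \cite[Theorem 4.1]{NP} we have $\delta_\Gamma\le r_{ext}<2r_{int}=2r_\Gamma$. Hence part 2 applies as soon as $r_{ext}\le\varepsilon/(2H)$. The remaining assertion of that theorem is that, outside $\overline\Omega\times\rr$, the hypersurface is a graph along the geodesics normal to $\Gamma\times\rr$. For convex $\Omega$ this follows from Lemma \ref{vertical}.}
\end{Remark}

The proof splits into two cases, according to the horizontal size of $M$.

\begin{Definition}{\em
Let $o$ be the center of the smallest closed disk containing $\Gamma$. We call $M$ \emph{narrow} if it lies over $D(o,\frac1{2H})$, and \emph{wide} otherwise.}
\end{Definition}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that for each $j$ there is a counterexample $M_j$ with $\varepsilon=1/j$. We rescale so that $\delta_\Gamma=1$, and we omit the index $j$. After passing to a subsequence, we are in one of two situations:
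\begin{itemize}
\item[(I)] part 1 always fails; then $\Omega$ is convex and $H\to0$;
\item[(II)] part 2 always fails; then $H/r_\Gamma\to0$, and so $H\to0$.
\end{itemize}
In both, $\kappa\le2H\to0$. We may also assume that the hypersurfaces are all narrow or all wide. We will show that the conclusion of the theorem holds for large $j$. All statements below are meant for large $j$, and we pass to subsequences freely.

\begin{center}{\bf Case 1 ($M$ narrow).}\end{center}

Lemma \ref{caps}-1, with $s=0$ and $K=1$, gives $h\le2H$. Take $r=1$ in situation (I) and $r=r_\Gamma/2$ in situation (II), so that $H/r\to0$. Apply Lemma \ref{rolling} with $T=1$ and with the set $\mathcal Y$ of Remark \ref{centers} for $U=P\setminus\overline\Omega$. There is no point of $M$ over a faraway disk, hence there is none over $U$.

Given $x\in\Gamma$, let $y$ in \eqref{slope} tend to the point at distance $r$ from $x$ on the outer normal. We find that $(x,0)$ is the only point of $M$ over $x$. By Lemma \ref{horizontal}-1, $M$ is a graph over $\Omega$. This settles the narrow case.

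\begin{center}{\bf Case 2 ($M$ wide).}\end{center}

Let $(p,h)$ be a highest point of $M$. By Lemma \ref{vertical}-1, $\dist(o,p)\le1$. We use the ball model centered at $p$, in which the ambient metric is
\[
E(x)^2|dx|^2+dt^2,\qquad E(x)=\left(1-\kappa^2|x|^2/4\right)^{-1}.
\]
From now on $|\cdot|$, $\langle\cdot,\cdot\rangle$, the derivatives $D$, $D^2$, $\Delta$, and the balls $B(y,r)$ and $B_r=B(0,r)$ are Euclidean. On every fixed ball, $E=1+O(H^2)$ in $C^2$, and $B(y,r/2)\subset D(y,r)\subset B(y,r)$. In particular $\Omega\subset D(p,2)\subset B_2$. We define on $G$
\[
w=\frac{h-u}{H},\qquad z=w-\frac fH .
\]
The graph of $Hw$ is the mirror image of the top of $M$, and $Hz$ is its height above the bottom of $M$. The function $z$ is lower semicontinuous, it is nonnegative by \eqref{fbasic}, and it equals $+\infty$ exactly on $Z$.

Claims 2A--2C hold in both situations. Claim 2D settles (II), and Claims 2E--2H settle (I).

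\claim{2A}{We have $h/H\to\infty$, the set $G$ eventually contains any fixed ball, and $w\to|x|^2/2$ in $C^2_{loc}(\rr^n)$.}

Fix $K>2$. As $M$ is wide, Lemma \ref{vertical}-2 gives $s>0$ with $D(o,K)\times\{s\}\subset W$. By Lemma \ref{caps}-2, $h\ge HK^2/4$. Since $K$ is arbitrary, $h/H\to\infty$.

Now take $s=h-3HK^2>h/2$. By Lemma \ref{caps}-1, the set $M\cap\{t\ge s\}$ does not lie over $\overline D(o,K)$. By Lemma \ref{vertical}-2, it follows that $D(o,K-2)\subset G$ and that $0\le w\le3K^2$ on this disk.

The function $v=Hw$ solves $Qv=nH$. For a nonnegative solution on $D(x,1)$, the interior gradient estimate \cite[Theorem 1.1]{Sp} bounds $|\nabla v(x)|$ in terms of $n$ and of upper bounds for $v(x)$, $H$ and $\kappa$. By the H\"older estimate for the gradient \cite[Chapter 13]{GT}, $v$ is then locally bounded in some $C^{1,\alpha}$, and so $v\to0$ in $C^1_{loc}$. Hence $Q(Hw)/H=n$ is a linear equation for $w$, whose coefficients are locally bounded in $C^\alpha$ and converge to those of $\Delta$. By the Schauder estimates, $w$ converges in $C^2_{loc}$ to a function $w_\infty\ge0$ with $\Delta w_\infty=n$, $w_\infty(0)=0$ and at most quadratic growth. By Liouville's theorem, $w_\infty$ is a quadratic form.

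Finally, Lemma \ref{vertical}-2 gives $w_\infty(y)\le w_\infty(x)$ whenever $|y|<|x|-4$. By homogeneity the same holds whenever $|y|<|x|$. So $w_\infty$ is radial, and the claim follows.

\medskip
Since $w(0)=0$ and $Dw(0)=0$, on every fixed ball we have
\begin{equation}\label{wbounds}
\tfrac12I\le D^2w\le2I,\qquad\tfrac14|x|^2\le w\le|x|^2,\qquad f\le H|x|^2 .
\end{equation}
The eigenvalues of the Riemannian Hessian of $w$ are also at most $2$ there.

\claim{2B}{The set $V=\{x:(x,5H)\in\overline W\}$ is a closed starshaped disk with $\overline B_2$ in its interior, and $M^+=M\cap\{t\ge5H\}$ is a disk with boundary $\partial V\times\{5H\}$.}

By \eqref{fbasic} and \eqref{wbounds}, $\overline B_2\times\{5H\}\subset W$. By Lemma \ref{vertical}-1, each horizontal ray from $(0,5H)$ meets $M$ exactly once, and transversally. This proves the assertion on $V$. By the same lemma, the critical points of $t$ on $M^+$ lie over $\overline B_2$, where $M^+$ is the graph of $u$. By \eqref{wbounds} there is just one, and it is a nondegenerate maximum. By Morse theory, $M^+$ is a disk.

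\medskip
It remains to understand $M^-=M\cap\{t\le5H\}$. For $0\le s\le1$ let
\[
\mu(s)=\inf_{G\setminus B_s}z,\qquad\text{where }B_0=\emptyset .
\]

\claim{2C}{The infimum $\mu(s)$ is attained at a point $x$ such that $f(x)=0$ or $|x|=s>0$. In particular, there is $q\in\Gamma$ such that}
\begin{equation}\label{fq}
f\le H\,(w-w(q))\quad\text{on }G .
\end{equation}

Apply Lemma \ref{horizontal}-2 with $B=B_3$ and $c=H\min_{\partial B_3}z$. It shows that the infimum, which is finite, is attained in $\overline B_3\setminus B_s$. So the minimum points form a nonempty closed subset of the connected set $B_4\setminus B_s$.

Let $x$ be a minimum point in the interior of $B_4\setminus B_s$, with $f(x)>0$. The graph of $H(w-\mu(s))$ touches $M$ from above at $(x,f(x))$, and $W$ lies above $M$ there. Both hypersurfaces solve $Qv=nH$ near this point, so they coincide locally. Thus all points near $x$ are minimum points.

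If the first assertion failed, every point of $B_4\setminus B_s$ would therefore be a minimum point with $f>0$. For $s>0$ this set contains $\partial B_s$, and for $s=0$ it contains the origin, where $f\le0$. In both cases we have a contradiction. For $s=0$ we get a minimum point $q$ with $f(q)=0$, and this is \eqref{fq}.

\claim{2D}{In situation {\rm(II)}, $Z=\Omega$ and $M$ is homeomorphic to $\mathbb S^n\setminus\Omega$.}

Since $f\ge0$ outside $\Omega$, inequality \eqref{fq} gives $w\ge w(q)$ there. So $\nabla w(q)$ is a nonnegative multiple of the outer normal of $\Gamma$ at $q$. Let $D(y_0,r_\Gamma)\subset\Omega$ be tangent to $\Gamma$ at $q$. Taylor's formula along the geodesics issuing from $q$, together with \eqref{fq}, yields
\[
f(x)\le H\dist(x,q)^2\qquad\text{for }x\in D(y_0,r_\Gamma).
\]
Let $r=r_\Gamma/40$, and let $y_1$ be the point of the segment from $q$ to $y_0$ at distance $4r$ from $q$. On $\overline D(y_1,r)$ we get $f\le Hr_\Gamma^2/64$. On the other hand, by Lemma \ref{caps}-2, every point of $M$ over this disk has height at least
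\[
\tfrac H4\left(1-(37/40)^2\right)r_\Gamma^2>Hr_\Gamma^2/32 .
\]
Hence $\overline D(y_1,r)\subset Z$.

We have $f\le9H$ on $B_3$, while $H/r\to0$ and $H/h\to0$. So Lemma \ref{rolling} applies with $T=h/2$ and with the set $\mathcal Y$ of Remark \ref{centers} for $U=\Omega$. It gives $Z=\Omega$.

Given a point of $\Gamma$, let $y$ in \eqref{slope} tend to the point at distance $r$ on the inner normal. We find that $f=0$ on $\Gamma$. We also find that the inner conormal of $M$ along $\Gamma$ makes an angle at most $\pi/4$ with the outer normal of $\Gamma$ in $P$. Thus, near $\Gamma$, the hypersurface $M$ is a graph over an outer collar of $\Gamma$, with $W$ above it. In particular $N$ has negative vertical component on $M\cap\{t\le s_0\}$ for some $s_0>0$.

We can therefore start reflecting $M\cap\{t\le s\}$ upwards in $\{t=s\}$, with $s$ increasing from $0$. For $0<s\le5H$ the image $\Gamma\times\{2s\}$ of the boundary lies in $W$, by \eqref{fbasic}. So a component whose mirror image lies in $M$ cannot contain $\Gamma$, and no contact occurs. It follows that $M^-$ is a graph over $V\setminus\Omega$.

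By Claim 2B, both $M^+$ and $\mathbb S^n\setminus\operatorname{int}V$ are closed disks. A homeomorphism between the boundaries of two disks extends radially to the disks. So the projection $M^-\to V\setminus\Omega$ extends to a homeomorphism $M\to\mathbb S^n\setminus\Omega$. This proves the claim and excludes situation (II).

\medskip
From now on we are in situation (I). Let $d=\min_\Gamma|x|$. Since $f(0)\le0$, the origin belongs to $\overline\Omega$. By \eqref{wbounds} and \eqref{fq},
\begin{equation}\label{core}
z\ge w(q)\ge d^2/4,\qquad B_{d/2}\subset Z .
\end{equation}
Suppose that $d>0$. Let $x\in\Gamma$, let $\nu$ be the Euclidean outer unit normal of $\Gamma$ at $x$, and let $d_x$ be the distance from $p$ to the totally geodesic hyperplane tangent to $\Gamma$ at $x$. By convexity $d_x\ge d$. The law of sines gives $E(x)\langle x,\nu\rangle=\kappa^{-1}\sinh(\kappa d_x)\ge d$, where the middle term is read as $d_x$ if $\kappa=0$. Hence $\langle x-\xi,\nu\rangle>0$ whenever $|\xi|\le d/2$. So a Euclidean segment directed towards such a point $\xi$ can cross $\Gamma$ only inwards, that is,
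\begin{equation}\label{star}
\lambda\overline\Omega+(1-\lambda)\overline B_{d/2}\subset\Omega\qquad\text{for }0\le\lambda<1 .
\end{equation}

\claim{2E}{There is $d_0>0$, independent of $j$, such that $d\ge d_0$.}

Assume that $d\to0$. In the proof of this claim, $c$ and $C$ denote positive constants which depend only on $n$.

\emph{Step 1: comparison.} Let $\zeta$ be a smooth function with $|D\zeta|\le n$. Suppose that $z-\zeta$ has a local minimum at a point of $B_{10}$ where $f>0$. Then a vertical translate of the graph of $H(w-\zeta)$ touches $M$ from above, with $W$ above $M$. So at that point $Q(H(w-\zeta))\ge nH=Q(Hw)$. In coordinates,
\[
Q\psi=a^{ik}(x,D\psi)\psi_{ik}+b(x,D\psi).
\]
For gradients of size $O(H)$ we have $a^{ik}=\delta^{ik}+O(H)$, and the derivatives of $a^{ik}$ and $b$ in the gradient variable are $O(1)$ and $O(H^2)$ respectively. Since $D^2w$ is bounded, subtraction gives
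\begin{equation}\label{test}
\Delta\zeta\le CH\left(|D^2\zeta|+|D\zeta|\right)\quad\text{at that point.}
\end{equation}
Put $\beta=n-\frac32$, so that $\Delta|x|^{-\beta}=\frac\beta2|x|^{-\beta-2}$. We deduce the following.

\smallskip
$(*)$ \emph{Let $\overline B(y,R)\subset B_{10}$ and $0\le m\le r<R$. Suppose that $z\ge z_0$ on $\overline B(y,R)$, that $z\ge z_0+m$ on $\overline B(y,r)$, and that $w\ge z_0+m$ on $\Gamma\cap B(y,R)$. Then}
\[
z(x)\ge z_0+mr^\beta\left(|x-y|^{-\beta}-R^{-\beta}\right)\qquad\text{for }r\le|x-y|\le R .
\]
Indeed, assume $m>0$ and call the right-hand side $\zeta$. A negative minimum of $z-\zeta$ would be attained inside the annulus, at a point where $z<z_0+m$. There $f\neq-\infty$, and $f\ne0$ by the hypothesis on $w$. So \eqref{test} would hold, and it is false for small $H$.

\emph{Step 2: an upper bound for $\mu$.} Let $d\nu$ be a point of $\Gamma$ closest to the origin, where $\nu$ is the outer unit normal at that point. Let $s>0$ with $d\le s\le1$. The points $(d+\tau)\nu$, $\tau\ge0$, are not in $\Omega$, so $z\le w$ at these points. In particular $\mu(s)\le s^2\le s$.

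Put $y=(d+2s)\nu$. The ball $B(y,2s)$ is also a geodesic disk, and it is externally tangent to $\Gamma$. By convexity it misses $\overline\Omega$. Moreover $z\ge\mu(s)$ on $\overline B(y,s)$. Apply $(*)$ with $z_0=0$, $m=\mu(s)$, $r=s$, $R=2s$, and evaluate at $(d+\tau)\nu$:
\[
c\,\mu(s)\,\tau/s\le(d+\tau)^2\qquad\text{for }0<\tau\le s .
\]
If $d=0$, letting $\tau\to0$ gives $\mu(1)=0$. Then $z$ has a zero in $B_4\setminus\{0\}$. At any such zero $f=Hw>0$, so these zeros form an open and closed set, as in Claim 2C. Thus $M$ contains the graph of $Hw$ over $B_4$, which is impossible because $(0,0)\in\partial M$. So $d>0$, and the choice $\tau=d$ gives
\begin{equation}\label{hopf}
\mu(s)\le C\,d\,s\qquad\text{for }d\le s\le1 .
\end{equation}

\emph{Step 3: a lower bound for $z$ on an annulus.} Fix a large number $\Lambda$, independent of $j$. Put $L=\Lambda d\to0$ and $\ell=\sqrt{\mu(L)}$. By \eqref{core} and \eqref{hopf},
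\[
d^2/4\le\ell^2\le C\Lambda d^2 .
\]
We take $\Lambda$ so large that $8\ell\le L$. At a point outside $B_L$ where $f=0$ we have $z=w\ge L^2/4>\mu(L)$. So, by Claim 2C,
\begin{equation}\label{attained}
\mu(L)=\min_{\partial B_L}z .
\end{equation}
We assert that there is $z_0\in[0,\mu(L)]$ such that
\begin{equation}\label{deficit}
z\ge z_0\ \text{ outside }B_{L/2},\qquad\mu(L)-z_0\le C\Lambda^{3-n}d^2 .
\end{equation}
For $n=2$ take $z_0=0$. For $n\ge3$ put $\alpha=n-\frac52$ and $\zeta=\ell^2\left(1-(2\ell/|x|)^\alpha\right)$. We have $z\ge\zeta$ for $|x|=2\ell$ and for $|x|\ge L$. In between, $\zeta<\ell^2\le w$, so $f>0$ wherever $z<\zeta$. Since $\Delta(-|x|^{-\alpha})=\frac\alpha2|x|^{-\alpha-2}$, a negative minimum of $z-\zeta$ would contradict \eqref{test}. Hence $z\ge\zeta$ for $|x|\ge2\ell$.

As $\alpha\ge\frac12$, this implies $\mu(8\ell)\ge\ell^2/2$, and then \eqref{hopf} gives $\ell\le Cd$. Take $z_0=\ell^2(1-(4\ell/L)^\alpha)$. Then $\mu(L)-z_0\le C\Lambda^{-\alpha}d^2$, and \eqref{deficit} follows.

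\emph{Step 4: contradiction.} Since $\delta_\Gamma=1$, there is $x_1\in\overline\Omega$ with $|x_1|\ge\frac12$. Let $\mathcal Y$ be the segment from $0$ to $y_1=Lx_1/|x_1|$. By \eqref{star}, $\overline D(y,d/4)\subset\Omega$ for all $y\in\mathcal Y$, and by \eqref{core}, $\overline D(0,d/4)\subset Z$. On $B_{2L}$ we have $f\le4HL^2<\min\{h/2,c_0d/4\}$. So Lemma \ref{rolling}, with $r=d/4$ and $T=h/2$, shows that $z=+\infty$ on $\overline B(y_1,d/8)$.

On the annulus $L/2\le|x|\le3L/2$ we have $z\ge z_0$ and $w\ge L^2/16\ge z_0+L^2/32$. Apply $(*)$ at $y_1$ with $r=d/8$, $R=L/2$ and $m=L^2/32$. We obtain
\[
z\ge z_0+cL^2\Lambda^{-\beta}\qquad\text{on }\overline B(y_1,L/4).
\]
Suppose that such a bound holds on $\overline B(y,L/4)$, with $|y|=L$, and let $|y'|=L$, $|y'-y|\le L/8$. Then $(*)$, applied at $y'$ with $r=L/8$ and $R=L/2$, gives the same bound on $\overline B(y',L/4)$ with a smaller $c$. Every point of $\partial B_L$ is reached from $y_1$ in at most $26$ such steps. By \eqref{attained} and \eqref{deficit},
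\[
c\,\Lambda^{7/2-n}d^2\le\mu(L)-z_0\le C\Lambda^{3-n}d^2 .
\]
This is false if $\Lambda$ was chosen large enough. The claim is proved, and with it the last assertion of part 1.

\claim{2F}{Over every compact subset of $\{|x|>3\}$, the set $M\cap\{t\le h/2\}$ is the graph of $f$, and $f/H$ converges in $C^2$ to a function $F$ with $\Delta F=n$.}

Fix $x_0$ with $|x_0|>3$, and let $D_0=D(x_0,\frac14)$ and $T=(|x_0|+1)^2H$. Then $f<T<h/2$ on $\overline D_0$. Let $\pi$ be the hyperplane orthogonal to the ray from $p$ through $x_0$, at distance $\frac52$ from $p$. It separates $\overline D_0$ from $\overline\Omega$.

Consider the translations along this ray. Their orbits are orthogonal to the translates of $\pi\times\rr$. By Lemma \ref{vertical}, the forward orbit of a point of $\overline W\cap(\pi^+\times\rr)$ meets $M$ exactly once, and transversally. Transporting $N$ back along the orbits, we obtain a smooth unit vector field on this set. It is normal to the translates of $M$, so its divergence is $nH$. The divergence theorem on $W\cap(D_0\times(0,T))$ gives
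\[
\operatorname{Area}\left(M\cap(D_0\times[0,T])\right)\le|D_0|+T|\partial D_0|+nHT|D_0|=(1+o(1))|D_0| .
\]

We now use Allard's theorem \cite{A}, \cite[Theorem 24.2]{Si}, in the following form. Suppose that an $n$-dimensional submanifold of a Euclidean space has no boundary in a ball of radius $r$ centered at one of its points. Suppose that, in this ball, its area is at most $1+\epsilon$ times that of a flat disk of radius $r$, and its mean curvature is at most $\epsilon/r$. If $\epsilon$ is small, then in a concentric ball, of radius a fixed fraction of $r$, it is a graph over an $n$-plane, and the scale invariant $C^{1,1/2}$ norm of the graph tends to $0$ with $\epsilon$. When $\kappa>0$ we apply this after embedding a fixed compact piece of $\hh^n\times\rr$ isometrically in a Euclidean space and dilating by $1/\kappa$.

Thus $M\cap\{t\le T\}$ is a single graph of small $C^{1,1/2}$ norm in a ball of fixed radius about $(x_0,f(x_0))$. Since $T\to0$, it is a single vertical graph over a fixed neighborhood of $x_0$, and $f\to0$ in $C^1$ there. As $f/H$ is bounded and $Qf=nH$, the Schauder estimates conclude the proof as in Claim 2A.

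\claim{2G}{There are constants $R>4$, $\lambda_0=d_0/(8R)$ and $\gamma\in(0,d_0/8)$, independent of $j$, such that for $|x|=R$ we have $f(x)>5H$ and}
\begin{equation}\label{lateral}
f(\lambda x+(1-\lambda)\xi)<\lambda^{2+\gamma}f(x)\qquad\text{for }\lambda_0\le\lambda<1,\ |\xi|\le2\gamma .
\end{equation}

Put $m_0=d_0^2/4$. The function $z_\infty=|x|^2/2-F$ is harmonic on $\{|x|>3\}$, and $z_\infty\ge m_0$ by \eqref{core}. By the Kelvin transform and B\^ocher's theorem \cite[Chapters 3 and 4]{ABR}, a positive harmonic function near infinity has the form $a_0+a_1\log|x|+O(|x|^{-1})$ with $a_1\ge0$ if $n=2$, and $a_0+O(|x|^{2-n})$ if $n\ge3$. These expansions may be differentiated. Hence $\langle x,Dz_\infty\rangle/z_\infty\to0$ and $z_\infty/|x|^2\to0$ at infinity.

Choose $R_1\ge4$ so that $\langle x,Dz_\infty\rangle<2z_\infty$ for $|x|\ge R_1$. This means that $\langle x,DF\rangle>2F$ there. Then choose $R>R_1$ so that $F>5$ and $z_\infty<m_0R^2/R_1^2$ on $\partial B_R$. Let $|x|=R$.

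For $R_1/R\le\lambda\le1$, the function $\lambda\mapsto\lambda^{-2}F(\lambda x)$ has positive derivative. By compactness and Claim 2F, the same is true of $\lambda\mapsto\lambda^{-2-\gamma}f(\lambda x+(1-\lambda)\xi)$, if $\gamma$ is small and $j$ is large. This gives \eqref{lateral} in this range.

For $\lambda_0\le\lambda\le R_1/R$, the choice of $R$ gives $|\lambda x|^2/2-m_0<\lambda^2F(x)$. Since $f/H\le w-m_0$ by \eqref{core}, inequality \eqref{lateral} follows from Claims 2A and 2F, again for small $\gamma$ and large $j$.

\medskip
Now put $T=2\lambda_0^{-3}R^2H$ and $\mathcal K=\overline W\cap(\overline B_R\times[0,T])$. Note that $5H<T<h/2$ and $T^2/H\le\gamma$. For $\lambda_0\le\lambda<1$ and $\omega\in\overline B_1$ define
\[
\Phi_{\lambda,\omega}(x,t)=\left(\lambda x+\varphi(t)\omega,\ \sigma t\right),\qquad\sigma=\lambda^{2+\gamma},\qquad\varphi(t)=(1-\lambda)\left(\gamma+\frac{t^2}H\right).
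\]

\claim{2H}{We have $\Phi_{\lambda,\omega}(\mathcal K)\subset W\cup\Omega$ for all $\lambda\in[\lambda_0,1)$ and $\omega\in\overline B_1$.}

\emph{Step 1: the first contact.} For $\lambda=\lambda_0$ the image lies in $B_{d_0/2}\times[0,T]$, and the assertion follows from \eqref{core}. If the claim fails, there is a least $\lambda\in(\lambda_0,1)$ for which it fails. For this $\lambda$,
\begin{equation}\label{inside}
\Phi_{\lambda,\omega}(\mathcal K)\subset\overline W\qquad\text{for all }\omega\in\overline B_1,
\end{equation}
and $Y=(y,\sigma t)=\Phi_{\lambda,\omega_0}(X)\in M$ for some $\omega_0\in\overline B_1$ and $X=(x,t)\in\mathcal K$. Note that $|y|\le R$.

We have $t\ne0$ by \eqref{star}. We have $t\ne T$, because $\sigma T>HR^2\ge f(y)$. If $|x|=R$, then $t\ge f(x)$ by Claim 2F, so $\sigma t>f(y)$ by \eqref{lateral}, which is again impossible. Hence $\mathcal K$ coincides with $\overline W$ near $X$. As $\Phi_{\lambda,\omega_0}$ is a diffeomorphism, \eqref{inside} forces $X\in M$. Both $X$ and $Y$ are interior points of $M$.

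Write the Euclidean outer unit normal of $M$ at $X$ as $\nn=(a\nu,b)$, with $a\ge0$ and $|\nu|=1$. The image of $\overline W$ is internally tangent to $\overline W$ at $Y$. So the Euclidean outer unit normal $\tilde\nn$ at $Y$ is a positive multiple of $(\sigma a\nu,\lambda b-\varphi'a\langle\nu,\omega_0\rangle)$. If $a>0$, varying $\omega$ in \eqref{inside} shows that $\omega_0$ maximizes $\langle\nu,\cdot\rangle$ on $\overline B_1$, so $\omega_0=\nu$. In all cases $a\omega_0=a\nu$, and
\[
\tilde\nn=\frac1k(\sigma a\nu,\tilde b),\qquad\tilde b=\lambda b-\varphi'a,\qquad k=\sqrt{\sigma^2a^2+\tilde b^2}.
\]

\emph{Step 2: the equation in coordinates.} Let $e_1,\dots,e_{n-1}$ be horizontal orthonormal vectors orthogonal to $\nu$, and let $e_n=(-b\nu,a)$. They form a basis of $T_XM$, which is orthogonal for the ambient metric too. Let $\|(\xi,\tau)\|_x^2=|\xi|^2+\tau^2/E(x)^2$ be the ambient metric divided by $E^2$. Let $A$ be the Euclidean second fundamental form of $M$ at $X$, with the sign which is positive on the boundary of a ball. The mean curvature equation reads
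\begin{equation}\label{cmc}
\sum_{i<n}A(e_i,e_i)+\frac{A(e_n,e_n)}{\|e_n\|_x^2}=\mathcal B(x,\nn),
\end{equation}
where
\[
\mathcal B(x,\nn)=E^2\left(nH\sqrt{a^2E^{-2}+b^2}+\operatorname{tr}_{\nn^\perp}\langle\mathcal C(\cdot,\cdot),\nn\rangle\right).
\]
Here $\mathcal C$ is the difference between the ambient and the Euclidean connections, and the trace is taken in the ambient metric. Since $E=1+O(H^2)$ in $C^2$,
\begin{equation}\label{Bsmall}
\mathcal B=nH+O(H^2)\quad\text{in }C^1(\overline B_R\times\mathbb S^n).
\end{equation}
The analogue of \eqref{cmc} holds at $Y$, for the second fundamental form $\tilde A$ and the basis $e_1,\dots,e_{n-1},\tilde e_n$, where $\tilde e_n=(-\tilde b\nu,\sigma a)$.

\emph{Step 3: a test map.} We let $\omega$ depend on the point, in such a way that the resulting map is conformal on $T_XM$. Put
\[
\theta=\frac{\|\tilde e_n\|_y}{\|e_n\|_x},\qquad\chi=\frac{\theta-\lambda}{\varphi(t)} .
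\]
For $x'$ near $x$, let $\xi$ be the projection of $x'-x$ onto $\nu^\perp$, and set
\[
\omega(x')=\omega_0+\chi\xi-\left(1-\sqrt{1-\chi^2|\xi|^2}\right)\nu,\qquad\Psi(x',t')=\Phi_{\lambda,\omega(x')}(x',t').
\]
If $a>0$, then $\omega_0=\nu$ and $|\omega(x')|=1$. If $a=0$, then $\chi=0$ and $\omega(x')=\omega_0$. So, by \eqref{inside}, $\Psi$ maps a neighborhood of $X$ in $M$ into $\overline W$. At $X$ we compute, for $i<n$,
\[
d\Psi(e_i)=\theta e_i,\qquad d\Psi(e_n)=\tilde e_n,\qquad\langle d\Psi(\nn),\tilde\nn\rangle=\sigma\lambda/k,
\]
\[
D^2\Psi(e_i,e_i)=(-\varphi\chi^2\nu,0),\qquad D^2\Psi(e_n,e_n)=(\varphi''a^2\nu,0).
\]
The Euclidean signed distance from $M$, negative in $W$, composed with $\Psi|_M$, has a local maximum at $X$. Differentiating it twice along a geodesic of $M$, for the induced Euclidean metric, with initial velocity $e$, we get
\[
\tilde A(d\Psi(e),d\Psi(e))+\left\langle D^2\Psi(e,e)-A(e,e)\,d\Psi(\nn),\ \tilde\nn\right\rangle\le0 .
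\]
For $e=e_i$, $i<n$, and for $e=e_n$ this says
\[
\theta^2\tilde A(e_i,e_i)\le\frac\sigma k\left(\lambda A(e_i,e_i)+a\varphi\chi^2\right),\qquad
\tilde A(\tilde e_n,\tilde e_n)\le\frac\sigma k\left(\lambda A(e_n,e_n)-\varphi''a^3\right).
\]
Divide the last inequality by $\|e_n\|_x^2\le1$ and add it to the others. Using \eqref{cmc} at $X$ and at $Y$, we obtain
\begin{equation}\label{key}
\frac{k\theta^2}\sigma\,\mathcal B(y,\tilde\nn)-\lambda\,\mathcal B(x,\nn)+\varphi''a^3-(n-1)\frac{a(\theta-\lambda)^2}{\varphi}\le0 .
\end{equation}

\emph{Step 4: contradiction.} Put $\eta=1-\lambda$. In this step $C$ may depend on $n,R,\lambda_0,\gamma$, but not on $j$ or $\lambda$. Since $t\le T\le CH$, we have
\[
\varphi\ge\gamma\eta,\qquad\varphi''=2\eta/H,\qquad|\varphi'|+|\sigma-\lambda|+|y-x|\le C\eta .
\]
Compare the vector $(\sigma a,\tilde b)$ with $\lambda(a,b)$, and the vector $(\sigma a/E(y),\tilde b)$ with $\lambda(a/E(x),b)$. Both differences have length at most $C\eta a$. Hence
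\[
|k-\lambda|+|\theta-\lambda|\le C\eta a,\qquad|\tilde\nn-\nn|\le C\eta .
\]
It follows that
\[
\frac{k\theta^2}\sigma-\lambda\ge\lambda^{1-\gamma}-\lambda-C\eta a\ge\eta(\lambda_0\gamma-Ca).
\]
By \eqref{Bsmall}, $H\le\mathcal B\le2nH$ and $|\mathcal B(y,\tilde\nn)-\mathcal B(x,\nn)|\le C\eta H^2$. Dividing \eqref{key} by $\eta$, we arrive at
\[
\lambda_0\gamma H-CHa-CH^2+\left(\frac2H-C\right)a^3\le0 .
\]
But $CHa\le a^3/H+C^{3/2}H^2$ for every $a\ge0$. So, once $1/H>C$, the left-hand side is at least $\lambda_0\gamma H-(C+C^{3/2})H^2$, which is positive for large $j$. This contradiction proves the claim.

\medskip
We can now conclude. Let $\mathcal K_1=\overline W\cap\{t\le5H\}$. By Claims 2F and 2G, $\mathcal K_1$ has no point over $\partial B_R$. By Lemma \ref{vertical}-1 it has no point outside $B_R\times\rr$, so $\mathcal K_1\subset\mathcal K$. In the halfspace $\{t\ge0\}$, the set $\mathcal K_1$ is a compact neighborhood of the origin, with relative boundary
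\[
\Sigma=M^-\cup(V\times\{5H\}).
\]
By Claim 2H with $\omega=0$, the dilation $(x,t)\mapsto(\lambda x,\lambda^{2+\gamma}t)$ maps $\mathcal K_1$ into $\mathcal K_1\setminus\Sigma$ for $\lambda_0\le\lambda<1$. By composition, the same holds for all $\lambda\in(0,1)$. Hence every orbit of this group of dilations in $(\rr^n\times[0,\infty))\setminus\{0\}$ meets $\Sigma$ exactly once. The projection along the orbits is then a continuous bijection from the compact set $\Sigma$ onto the closed unit hemisphere. So $\Sigma$ is a disk.

By Claim 2B, $M$ is obtained from $\Sigma$ by replacing the disk $V\times\{5H\}$ with the disk $M^+$, which has the same boundary. Therefore $M$ is homeomorphic to $\Sigma$. This excludes situation (I), and Theorem \ref{main} is proved.
\end{proof}

\section*{Appendix: list of notations}

\begin{itemize}
\item[1)] Sets:
\begin{itemize}
\item[$W$:] the open region bounded by $M\cup\Omega$;
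\item[$G$:] the projection of $M\cap\{t>h/2\}$ to $P$;
\item[$Z$:] the part of $G$ over which $M$ has no point of height at most $h/2$;
\item[$M^\pm$:] the parts of $M$ above and below the height $5H$, after rescaling to $\delta_\Gamma=1$;
\item[$V$:] the section of $\overline W$ at that height, see Claim 2B.
\end{itemize}
\item[2)] Heights:
\begin{itemize}
\item[$h$:] the maximal height of $M$, attained over the point $p$;
\item[$u,f$:] the functions describing the top and the bottom of $M$, see Section \ref{reflection};
\item[$w$:] the rescaled mirror image of the top, $w=(h-u)/H$;
\item[$z$:] the rescaled gap, $z=w-f/H$;
\item[$\mu(s)$:] the infimum of $z$ outside $B_s$.
\end{itemize}
\item[3)] Radii:
\begin{itemize}
\item[$\delta_\Gamma$:] the circumradius of $\Gamma$;
\item[$r_\Gamma$:] the rolling radius of $\Gamma$;
\item[$d$:] the Euclidean distance from $p$ to $\Gamma$ in the ball model centered at $p$.
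\end{itemize}
\end{itemize}

\begin{thebibliography}{99}

\bibitem{A} W. K. Allard, \emph{On the first variation of a varifold}, Ann. of Math. 95 (1972), 417--491.

\bibitem{ABR} S. Axler, P. Bourdon, W. Ramey, \emph{Harmonic function theory}, 2nd ed., Springer, 2001.

\bibitem{B} M. Brown, \emph{A proof of the generalized Schoenflies theorem}, Bull. Amer. Math. Soc. 66 (1960), 74--76.

\bibitem{C} L. A. Caffarelli, \emph{A Harnack inequality approach to the regularity of free boundaries. Part I: Lipschitz free boundaries are $C^{1,\alpha}$}, Rev. Mat. Iberoamericana 3 (1987), 139--162.

\bibitem{E} J. M. Espinar, \emph{The spherical cap conjecture for immersed disks}, arXiv:2609.24766.

\bibitem{GT} D. Gilbarg, N. S. Trudinger, \emph{Elliptic partial differential equations of second order}, 2nd ed., Springer, 1983.

\bibitem{H} H. Hopf, \emph{Differential geometry in the large}, Lecture Notes in Math. 1000, Springer, 1983.

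\bibitem{MN} D. Maximo, I. Nunes, \emph{Constant mean curvature disks with circular boundary}, arXiv:2609.28929.

\bibitem{NP} B. Nelli, G. Pipoli, \emph{Constant mean curvature hypersurfaces in $\hh^n\times\rr$ with small planar boundary}, arXiv:2110.03985.

\bibitem{NPR} B. Nelli, G. Pipoli, G. Russo, \emph{On constant higher order mean curvature hypersurfaces in $\hh^n\times\rr$}, arXiv:2304.00349.

\bibitem{NPT} B. Nelli, G. Pipoli, M. P. Tassi, \emph{Special Weingarten surfaces with planar convex boundary}, arXiv:2406.16511.

\bibitem{NS} B. Nelli, B. Semmler, \emph{On hypersurfaces embedded in Euclidean space with positive constant $H_r$ curvature}, Indiana Univ. Math. J. 50 (2001).

\bibitem{RR} A. Ros, H. Rosenberg, \emph{Constant mean curvature surfaces in a half-space of $\rr^3$ with boundary in the boundary of the half-space}, J. Differential Geom. 44 (1996), 807--817.

\bibitem{S} B. Semmler, \emph{The topology of large $H$-surfaces bounded by a convex curve}, Ann. Sci. \'Ecole Norm. Sup. (4) 33 (2000), 345--359.

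\bibitem{Si} L. Simon, \emph{Lectures on geometric measure theory}, Proc. Centre Math. Anal. Austral. Nat. Univ. 3, 1983.

\bibitem{Sp} J. Spruck, \emph{Interior gradient estimates and existence theorems for constant mean curvature graphs in $M^n\times\rr$}, Pure Appl. Math. Q. 3 (2007), 785--800.

\end{thebibliography}

\end{document}
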